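\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Self-similar solutions of the De Gregorio model]
{A short construction of self-similar blowups\\
of the De Gregorio model on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Tong and Wei on compactly
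supported self-similar blowup profiles of the De Gregorio model. The profiles
of the basic class are the eigenfunctions of a compact operator. We join this
operator to the inverse Dirichlet Laplacian by a line segment and show that no
eigenfunction has a double zero along the way. Hence the $n$-th profile has
exactly $n-1$ zeros in $(0,1)$. This gives all the sign properties at once and
confirms a conjecture of the same authors. The profiles of the general class
are then obtained by adding a small absolute value term to the eigenvalue
problem.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the De Gregorio equation
\begin{equation}\label{eqt:DG}
\om_t+u\om_x=u_x\om,\qquad u_x=\mtx{H}(\om),\qquad u(0)=0,
\end{equation}
on the real line, with $\mtx{H}$ the Hilbert transform. De Gregorio \cite{DG}
obtained it by adding advection to the Constantin--Lax--Majda model \cite{CLM}
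of vortex stretching in the $3$D Euler equations. We look for solutions that
blow up at a finite time $T$ in the self-similar form
\begin{equation}\label{eqt:ansatz}
\om(x,t)=(T-t)^{c_\om}\,\Omega\left(\frac{x}{(T-t)^{c_l}}\right).
\end{equation}
Chen, Hou and Huang \cite{CHH} found such a solution, with $c_l=c_\om=-1$, by
a computer-assisted argument. Huang, Tong and Wei \cite{HTW} then proved the
following theorem analytically.

\begin{theorem}\label{thm:informal}
There are infinitely many odd profiles $\Omega\in H^1(\R)$ with support
$[-1,1]$, no two related by rescaling, for which \eqref{eqt:ansatz} solves
\eqref{eqt:DG} with $c_l=c_\om=-1$. Exactly one profile with these properties
is strictly negative on $(0,1)$.
\end{theorem}

Their full result \cite[Theorem 2.5]{HTW} provides two classes of profiles,
both described by a compact self-adjoint operator $\mtx{M}$:
\begin{enumerate}
\item The basic class consists of the eigenfunctions of $\mtx{M}$. The leading
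one has a strict sign on $(0,1)$, and the others change sign there.
\item The general class contains, for every $n\geq2$, uncountably many
sign-changing profiles for which $\mtx{M}(\Omega)/\Omega$ is a positive step
function with $n$ steps on $(0,1)$.
\end{enumerate}
Our purpose is to give a simpler proof of this full result, stated below as
Theorem \ref{thm:main}. The argument differs from the original in three places.

The first is the sign of the eigenfunctions. In \cite{HTW}, the leading
eigenfunction is treated by a variational cutting and rescaling argument, or
alternatively by conjugating $\mtx{M}$ to an operator with a positive kernel.
The other eigenfunctions need a separate argument, which combines a Riccati
inequality with a strict eigenvalue comparison based on the L\"owner--Heinz
theorem. We replace all of this by one observation: on the segment joining
$\mtx{M}$ to the inverse Dirichlet Laplacian, a double zero of an eigenfunction
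would force a sum of three nonnegative terms, one of them positive, to vanish.
The $n$-th eigenfunction of $\mtx{M}$ therefore has as many zeros in $(0,1)$ as
$\sin(n\pi x)$. This count was conjectured in \cite[Section 3.2]{HTW}, where
the lower bound $\lfloor n/2\rfloor$ was proved. We know of no earlier proof
of it.

The second is the general class. The fixed-point map in \cite{HTW} involves
the indicator functions of unknown nodal intervals, whose motion has to be
estimated. We solve instead $\mtx{M}(v+\eps\sgn(x)|v|)=\lam v$. This equation
does not mention the zeros of $v$, and its nonlinearity is globally Lipschitz.

The third is the condition $c_\om\neq0$, which makes a profile blow up. We read
it off from a first moment identity that holds in both classes.

Much is retained from \cite{HTW}: the operator $\mtx{M}$ and its spectral
setting, and the plan of perturbing an eigenfunction by the contraction
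principle. For $\mtx{M}$ itself, the simplicity of zeros and of eigenvalues is
also proved there. The Hilbert transform identities we use are known; see
\cite[Appendix A]{Chen}. Preserving a nodal count along a continuous family is
a classical device \cite{Rab}, and Frank and Lenzmann \cite{FL} deformed a
nonlocal problem to a local one in their work on ground states. The absolute
value term is a jumping nonlinearity in the sense of Fu\v{c}\'ik \cite{Fucik}
and Dancer \cite{Dancer}. No result of these papers is assumed below. We use
only textbook facts on Sobolev spaces, the Hilbert transform and compact
self-adjoint operators, together with the contraction principle.

We mention some related work. As reported in \cite{HTW}, Jia and \v{S}ver\'ak
found the basic class independently through a Steklov eigenvalue problem. For
related Steklov problems from the theory of sloshing, see \cite{KM} on the
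simplicity of eigenvalues and \cite{Kuz} on the sign of the fundamental stream
function. Huang, Qin, Wang and Wei \cite{HQWW} used Schauder's theorem to
construct profiles for the generalized Constantin--Lax--Majda family, which
includes \eqref{eqt:DG}, and Huang and Li \cite{HL} recently proved their
finite-codimensional stability. Those profiles do not change sign on
$(0,\infty)$.

Section \ref{sec:equation} reduces the profile equation to a relation involving
$\mtx{M}$ and states the main result. The basic class is treated in Section
\ref{sec:basic} and the general class in Section \ref{sec:general}.

\section{The profile equation}\label{sec:equation}
In this section we fix notation and prove the properties shared by the two
classes. From now on $\om$ denotes the profile. For $c_\om=-1$, the function
\eqref{eqt:ansatz} solves \eqref{eqt:DG} exactly when
\begin{equation}\label{eqt:profile}
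(c_lx+u)\om'=(c_\om+u')\om,\qquad u(x)=\int_0^x\mtx{H}(\om)(y)\dd y.
\end{equation}
For $\om\in H^1(\R)$ this is understood almost everywhere. Equation
\eqref{eqt:profile} is invariant under the rescaling
\begin{equation}\label{eqt:scaling}
(\om(x),c_l,c_\om)\mapsto(\alpha\om(\beta x),\alpha c_l,\alpha c_\om),
\qquad \alpha\neq0,\ \beta>0.
\end{equation}
(A negative $\beta$ produces no further odd profiles.) It thus suffices to find
solutions with $c_l=c_\om\neq0$.

\subsection{Notation and an identity}
Functions are real-valued, and integrals without limits are over $\R$. The
Hilbert transform
\[
\mtx{H}(f)(x)=\frac1\pi\,\mathrm{P.V.}\!\int\frac{f(y)}{x-y}\dd y
\]
has Fourier multiplier $-i\sgn\xi$. It is therefore a skew-adjoint isometry of
$L^2(\R)$ that commutes with differentiation and takes odd functions to even
ones. If $f$ is Lipschitz and compactly supported, then $\mtx{H}(f)$ is
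continuous and the formula above holds at every point.

\begin{lemma}\label{lem:moment}
For every compactly supported $g\in L^2(\R)$ and every $r\in\R$,
\[
\int(x-r)\,g\,\mtx{H}(g)\dd x=\frac1{2\pi}\Big(\int g\dd x\Big)^2.
\]
\end{lemma}

\begin{proof}
Writing $y-r=(x-r)-(x-y)$ under the integral sign gives
$\mtx{H}((x-r)g)=(x-r)\mtx{H}(g)-\frac1\pi\int g$. Multiply by $g$ and
integrate. By skew-adjointness, the left side becomes
$-\int(x-r)g\,\mtx{H}(g)$.
\end{proof}

Let $\V$ be the Hilbert space of odd functions in $H^1(\R)$ that vanish outside
$[-1,1]$, with inner product $\la f,g\ra=\int f'g'$ and norm $\|\cdot\|$.
Poincar\'e's inequality gives $\|f\|_{L^2}\leq\|f\|$ on $\V$. Following
\cite{HTW}, for $f\in\V$ we set
\begin{equation}\label{eqt:M}
c(f):=-\int_0^1\mtx{H}(f)\dd y,\qquad
\mtx{M}(f)(x):=-\int_0^x\big(\mtx{H}(f)+c(f)\big)\dd y
\quad\text{for }|x|\leq1,
\end{equation}
and $\mtx{M}(f):=0$ elsewhere. Then $\mtx{M}(f)$ is odd and vanishes at $\pm1$.
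Since $\mtx{H}(f)\in H^1(\R)$, it lies in $\V\cap H^2([-1,1])$, and so in
$C^1([-1,1])$. Derivatives at $\pm1$ are always taken from inside $[-1,1]$.

\subsection{A sufficient condition}
Let $n\geq1$, $0=x_0<x_1<\dots<x_n=1$ and $\mu_1,\dots,\mu_n>0$. Consider the
relation
\begin{equation}\label{eqt:piecewise}
-\mu_i\,\om(x)=u(x)+c_\om x\qquad\text{for }x_{i-1}\leq|x|\leq x_i,
\quad i=1,\dots,n,
\end{equation}
where $\om\in\V$ and $u$ is as in \eqref{eqt:profile}. Taking $x=1$ gives
$c_\om=-u(1)=c(\om)$. Thus \eqref{eqt:piecewise} says that
$\mtx{M}(\om)=\mu_i\om$ on the $i$-th piece.

\begin{proposition}\label{prop:sufficient}
Let $\om\in\V\setminus\{0\}$ satisfy \eqref{eqt:piecewise}. Then $\om$ solves
\eqref{eqt:profile} with $c_l=c_\om=c(\om)$. It belongs to each
$H^2([x_{i-1},x_i])$, and it is smooth on $(-x_1,x_1)$ and on each
$(x_{i-1},x_i)$. Moreover,
\begin{equation}\label{eqt:c}
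c(\om)\int x\,\om\dd x=\frac12\int\om\,\mtx{M}(\om)\dd x>0.
\end{equation}
In particular, $c(\om)\neq0$.
\end{proposition}

\begin{proof}
Put $v=\mtx{M}(\om)$. Outside $[-1,1]$ both sides of \eqref{eqt:profile}
vanish. Inside, the equation reads $v\om'=v'\om$, and it holds because
$v=\mu_i\om$ on each piece. It follows that
\[
(v\om)'=2v'\om=-2\big(\mtx{H}(\om)+c(\om)\big)\om.
\]
Multiply by $x$ and integrate. As $\om$ is odd, Lemma \ref{lem:moment} gives
$\int x\,\om\,\mtx{H}(\om)=0$, and we obtain the equality in \eqref{eqt:c}.
The inequality holds because $v\om=\mu_i\om^2$ on each piece.

The $H^2$ regularity is inherited from $v$. Let $J$ be one of the open
intervals in the statement, so that $\mu_i\om'=-\mtx{H}(\om)-c(\om)$ on $J$.
Suppose $\om\in H^k_{\rm loc}(J)$. For $\phi\in C_c^\infty(J)$ we have
$\mtx{H}(\phi\om)\in H^k(\R)$, while $\mtx{H}((1-\phi)\om)$ is smooth in the
interior of $\{\phi=1\}$. Hence $\mtx{H}(\om)\in H^k_{\rm loc}(J)$, and so
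$\om\in H^{k+1}_{\rm loc}(J)$. By induction, $\om$ is smooth on $J$.
\end{proof}

\subsection{Main result}
The following is \cite[Theorem 2.5]{HTW}, with the exact numbers of zeros
added.

\begin{theorem}\label{thm:main}
Equation \eqref{eqt:profile} has the two families of solutions below. Each
solution belongs to $\V$, has support $[-1,1]$, and has
$c_l=c_\om=-u(1)\neq0$. No two of them are related by \eqref{eqt:scaling}.
\begin{enumerate}
\item \textbf{The basic class.} There is a sequence of solutions
$f_1,f_2,\dots$ such that:
\begin{itemize}
\item Their multiples are precisely the functions $\om\in\V$ that satisfy
$-\lam\om=u+c_\om x$ on $[-1,1]$ for some $\lam>0$.
\item Each $f_n$ lies in $H^1_0([-1,1])\cap H^2([-1,1])$ and is smooth on
$(-1,1)$.
\item $f_n$ has exactly $n-1$ zeros in $(0,1)$ and changes sign at each of
them.
\end{itemize}
In particular, up to a constant factor, $f_1$ is strictly positive on $(0,1)$,
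and every other member of the class changes sign there.
\item \textbf{The general class.} For every $n\geq2$ there are uncountably many
solutions $\om$ such that:
\begin{itemize}
\item \eqref{eqt:piecewise} holds for some $0=x_0<\dots<x_n=1$ and some
$\mu_1,\dots,\mu_n>0$ with $\mu_i\neq\mu_{i-1}$ for $2\leq i\leq n$.
\item $\om$ lies in $H^1_0([-1,1])$ and in each $H^2([x_{i-1},x_i])$, and it is
smooth on each $(x_{i-1},x_i)$.
\item The zeros of $\om$ in $(0,1)$ are $x_1,\dots,x_{n-1}$, and $\om$ changes
sign at each of them.
\end{itemize}
\end{enumerate}
\end{theorem}

By Proposition \ref{prop:sufficient}, what remains is to solve
\eqref{eqt:piecewise}, count the zeros, and tell the solutions apart.

\section{The basic class}\label{sec:basic}
Here we prove the first part of Theorem \ref{thm:main} and deduce Theorem
\ref{thm:informal}. We place $\mtx{M}$ in a family of operators, exclude double
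zeros for the whole family, and count the zeros at its other end.

\subsection{A family of eigenvalue problems}
For $f\in\V$, let $\mtx{L}(f)\in\V$ be the solution of $-\mtx{L}(f)''=f$ on
$(-1,1)$ that vanishes at $\pm1$. Define
\[
\mtx{M}_s:=s\mtx{M}+(1-s)\mtx{L},\qquad 0\leq s\leq1.
\]
By \eqref{eqt:M},
\begin{equation}\label{eqt:second}
-\mtx{M}_s(f)''=s\,\mtx{H}(f)'+(1-s)f\qquad\text{on }(-1,1).
\end{equation}

\begin{lemma}\label{lem:operator}
Each $\mtx{M}_s$ is compact, self-adjoint and positive definite on $\V$. There
is a constant $C$, independent of $s$, such that
\begin{equation}\label{eqt:bounds}
\|\mtx{M}(f)\|\leq\|f\|_{L^2},\qquad
\|\mtx{M}_s(f)\|_{H^2([-1,1])}\leq C\|f\|,\qquad f\in\V.
\end{equation}
\end{lemma}

\begin{proof}
For $f,g\in\V$ we have $\la\mtx{M}(f),g\ra=-\int\mtx{H}(f)g'$ and
$\la\mtx{L}(f),g\ra=\int fg$. Taking $g=\mtx{M}(f)$ gives the first bound. By
Plancherel's theorem,
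\[
\la\mtx{M}_s(f),g\ra=\frac1{2\pi}\int\big(s|\xi|+1-s\big)
\hat f(\xi)\,\overline{\hat g(\xi)}\dd\xi,
\]
which is symmetric and positive definite. The second bound follows from
\eqref{eqt:second} and the boundary conditions. It implies compactness, since
$H^2([-1,1])$ embeds compactly in $C^1([-1,1])$.
\end{proof}

By the spectral theorem, the eigenvalues of $\mtx{M}_s$ form an infinite
sequence $\lam_1(s)\geq\lam_2(s)\geq\dots>0$ tending to $0$. Each $\lam_n(s)$
is continuous in $s$, because the min-max principle gives
$|\lam_n(s)-\lam_n(t)|\leq|s-t|\,\|\mtx{M}-\mtx{L}\|$.

To study an eigenfunction $f$ at a zero $r$, we will test its equation against
$f/(x-r)$. The next lemma evaluates the resulting terms.

\begin{lemma}\label{lem:squares}
Let $h$ be a Lipschitz function on $\R$ with $h(r)=0$. If $h'$ has compact
support, then
\begin{equation}\label{eqt:local}
\int\frac{h\,h'}{x-r}\dd x=\frac12\int\frac{h^2}{(x-r)^2}\dd x.
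\end{equation}
If $h$ has compact support, then also
\begin{equation}\label{eqt:nonlocal}
\int\frac{h}{x-r}\big(\mtx{H}(h)-\mtx{H}(h)(r)\big)\dd x
=\frac1{2\pi}\Big(\int\frac{h}{x-r}\dd x\Big)^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $h^2/(x-r)$ is Lipschitz and tends to $0$ at $\pm\infty$.
Integrating its derivative gives \eqref{eqt:local}. For \eqref{eqt:nonlocal},
let $g=h/(x-r)$, which is bounded and compactly supported. Then
$\mtx{H}(h)(r)=-\frac1\pi\int g$, and by Lemma \ref{lem:moment},
\[
\int g\,\mtx{H}(h)\dd x=-\int(x-r)\,g\,\mtx{H}(g)\dd x
=-\frac1{2\pi}\Big(\int g\dd x\Big)^2.
\]
The left side of \eqref{eqt:nonlocal} is therefore
$(\frac1\pi-\frac1{2\pi})(\int g)^2$.
\end{proof}

The following is the key step.

\begin{theorem}\label{thm:simple}
Let $0\leq s\leq1$, and let $f$ be an eigenfunction of $\mtx{M}_s$. Then every
zero of $f$ in $[-1,1]$ is simple. Consequently, every eigenvalue of
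$\mtx{M}_s$ is simple.
\end{theorem}

\begin{proof}
Let $\lam>0$ be the eigenvalue. By \eqref{eqt:bounds}, $f\in C^1([-1,1])$, so
$f$ is Lipschitz on $\R$. Suppose that $f(r)=f'(r)=0$ for some $r\in[-1,1]$,
and put $F(x)=\int_r^xf$. Integrating \eqref{eqt:second} from $r$ gives
\[
\lam f'+s\big(\mtx{H}(f)-\mtx{H}(f)(r)\big)+(1-s)F=0\qquad\text{on }[-1,1].
\]
Multiply by $f/(x-r)$, which vanishes outside $[-1,1]$, and integrate. Use
\eqref{eqt:local} with $h=f$ for the first term, \eqref{eqt:nonlocal} with
$h=f$ for the second, and \eqref{eqt:local} with $h=F$ for the third. The
result is
\[
\frac\lam2\int\frac{f^2}{(x-r)^2}\dd x
+\frac{s}{2\pi}\Big(\int\frac{f}{x-r}\dd x\Big)^2
+\frac{1-s}2\int\frac{F^2}{(x-r)^2}\dd x=0.
\]
This forces $f\equiv0$, a contradiction.

Every function in $\V$ vanishes at $0$. Hence the linear functional
$f\mapsto f'(0)$ is injective on each eigenspace, and each eigenspace is
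one-dimensional.
\end{proof}

\subsection{Deformation to a classical eigenvalue problem}
We recall why simple zeros persist under small perturbations.

\begin{lemma}\label{lem:zeros}
Let $v_k,v\in\V\cap C^1([-1,1])$ with $v_k\to v$ in $C^1([-1,1])$, and suppose
that all zeros of $v$ in $[0,1]$ are simple. Then for large $k$, the functions
$v_k$ and $v$ have the same finite number of zeros in $[0,1]$. Those of $v_k$
are simple and converge to those of $v$.
\end{lemma}

\begin{proof}
The zeros of $v$ in $[0,1]$ are isolated, hence finite in number. Surround them
by disjoint, arbitrarily short intervals, relatively open in $[0,1]$, on whose
closures $v'\neq0$. For large $k$ we have $v_k'\neq0$ on these intervals, and
$v_k$ has the sign of $v$ on the rest of $[0,1]$. So each interval contains at
most one zero of $v_k$. The first and last contain the zeros $0$ and $1$, and
each of the others contains a zero by the intermediate value theorem.
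\end{proof}

Write $\lam_n=\lam_n(1)$, and let $f_n$ be the corresponding eigenfunction of
$\mtx{M}$, normalized by $\|f_n\|=1$ and $f_n'(0)>0$.

\begin{theorem}\label{thm:count}
The function $f_n$ has exactly $n-1$ zeros in $(0,1)$.
\end{theorem}

\begin{proof}
Let $Z(s)$ be the number of zeros in $(0,1)$ of an eigenfunction of $\mtx{M}_s$
with eigenvalue $\lam_n(s)$. By Theorem \ref{thm:simple}, it is finite and does
not depend on the choice of eigenfunction.

We claim that $Z$ is locally constant on $[0,1]$. Otherwise there are
$s_k\to s$ with $Z(s_k)\neq Z(s)$ for all $k$. Choose $v_k$ with $\|v_k\|=1$
and $\mtx{M}_{s_k}(v_k)=\lam_n(s_k)v_k$. Since $\lam_n(s_k)\to\lam_n(s)>0$, the
$v_k$ are bounded in $H^2([-1,1])$ by \eqref{eqt:bounds}. A subsequence
converges in $C^1([-1,1])$ to some $v\in\V$ with $\|v\|=1$ and
$\mtx{M}_s(v)=\lam_n(s)v$. By Theorem \ref{thm:simple} and Lemma
\ref{lem:zeros}, $Z(s_k)=Z(s)$ for large $k$ in this subsequence, a
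contradiction.

Therefore $Z(1)=Z(0)$. The eigenfunctions of $\mtx{M}_0=\mtx{L}$ in $\V$ are
the multiples of $\sin(m\pi x)$ on $[-1,1]$, with eigenvalues $(m\pi)^{-2}$,
$m\geq1$. Hence $Z(0)=n-1$.
\end{proof}

Theorems \ref{thm:simple} and \ref{thm:count}, together with Proposition
\ref{prop:sufficient} for a single piece, prove the first part of Theorem
\ref{thm:main}. Indeed, $f_n$ has support $[-1,1]$ because it has finitely many
zeros there, and it changes sign at its zeros in $(0,1)$ because they are
simple. Rescaling preserves the number of sign changes, so no two of the $f_n$
are related by \eqref{eqt:scaling}.

\subsection{On the negative profile}
It remains to identify the profile singled out in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:informal}]
The functions $\Omega_n=-f_n/c(f_n)$ solve \eqref{eqt:profile} with
$c_l=c_\om=-1$ and are distinct under rescaling. Since $f_1>0$ on $(0,1)$,
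\eqref{eqt:c} gives $c(f_1)>0$. Thus $\Omega_1<0$ on $(0,1)$.

Conversely, let $\om\in\V$ be any solution of \eqref{eqt:profile} with
$c_l=c_\om=-1$ that is strictly negative on $(0,1)$. The quotient $(u-x)/\om$
is locally absolutely continuous on $(0,1)$, and its derivative vanishes by
\eqref{eqt:profile}. By continuity and oddness, $u-x=-\lam\om$ on $[-1,1]$ for
a constant $\lam$. Taking $x=1$ gives $c(\om)=-1$, and so
$\mtx{M}(\om)=\lam\om$. By Theorem \ref{thm:count}, $\om$ is a multiple of
$f_1$. The condition $c(\om)=-1$ then gives $\om=\Omega_1$.
\end{proof}

\section{The general class}\label{sec:general}
We now prove the second part of Theorem \ref{thm:main}. Only neighboring values
of $\mu_i$ have to differ, so we let $\mu_i$ be determined by the sign of the
solution.

\subsection{An eigenvalue problem with an absolute value}
For $v\in\V$, let
\[
\mtx{R}(v)(x):=\sgn(x)\,|v(x)|.
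\]
Since $v(0)=0$, we have $\mtx{R}(v)\in\V$ and $\|\mtx{R}(v)\|=\|v\|$. Also
$|\mtx{R}(v)-\mtx{R}(w)|\leq|v-w|$ pointwise, so \eqref{eqt:bounds} gives
\begin{equation}\label{eqt:Lip}
\|\mtx{M}\mtx{R}(v)-\mtx{M}\mtx{R}(w)\|\leq\|v-w\|_{L^2}\leq\|v-w\|.
\end{equation}

\begin{lemma}\label{lem:fixed}
Fix $n$. For every sufficiently small $\eps>0$ there are $\lam_\eps\in\R$ and
$v_\eps\in\V$ with $|\lam_\eps-\lam_n|\leq\sqrt\eps$ and
$\|v_\eps-f_n\|\leq\sqrt\eps$ such that
\begin{equation}\label{eqt:nonlinear}
\mtx{M}\big(v_\eps+\eps\mtx{R}(v_\eps)\big)=\lam_\eps v_\eps.
\end{equation}
\end{lemma}

\begin{proof}
We seek $\lam_\eps=\lam_n+\tau$ and $v_\eps=f_n+g$, with $(\tau,g)$ in the
space $\R\times f_n^\perp$ normed by $\max\{|\tau|,\|g\|\}$. Equation
\eqref{eqt:nonlinear} becomes
\[
\mtx{A}(\tau,g):=(\mtx{M}-\lam_n)g-\tau f_n
=\tau g-\eps\,\mtx{M}\mtx{R}(f_n+g)=:\mtx{B}(\tau,g).
\]
As $\lam_n$ is a simple isolated eigenvalue of the self-adjoint operator
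$\mtx{M}$, the map $\mtx{A}:\R\times f_n^\perp\to\V$ is a linear isomorphism.
On the closed ball of radius $\sqrt\eps\leq1$ about the origin,
\eqref{eqt:Lip} shows that $\mtx{B}$ is bounded by $3\eps$ and has Lipschitz
constant at most $2\sqrt\eps+\eps\leq3\sqrt\eps$. If
$3\sqrt\eps\,\|\mtx{A}^{-1}\|<1$, then $\mtx{A}^{-1}\mtx{B}$ is a contraction
of this ball into itself. Its fixed point is the required solution.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
Fix $n\geq2$ and set $\om_\eps:=v_\eps+\eps\mtx{R}(v_\eps)\in\V$. As
$\eps\to0$ we have $\om_\eps\to f_n$ in $\V$. By \eqref{eqt:bounds},
\[
v_\eps=\lam_\eps^{-1}\mtx{M}(\om_\eps)\to f_n\qquad\text{in }C^1([-1,1]).
\]
Let $\eps\in(0,1)$ be small. Then $\lam_\eps>0$, and by Lemma \ref{lem:zeros}
and Theorem \ref{thm:count}, $v_\eps$ has exactly $n+1$ zeros
$0=x_0<\dots<x_n=1$ in $[0,1]$, all simple. Its sign on $(x_{i-1},x_i)$ is
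$(-1)^{i-1}$. Hence, for $x_{i-1}\leq|x|\leq x_i$,
\[
\om_\eps=\big(1+(-1)^{i-1}\eps\big)v_\eps,\qquad
\mtx{M}(\om_\eps)=\mu_i\om_\eps,\qquad
\mu_i:=\frac{\lam_\eps}{1+(-1)^{i-1}\eps}.
\]
This is \eqref{eqt:piecewise}, with $\mu_i>0$ and $\mu_i\neq\mu_{i-1}$. The
function $\om_\eps$ has the same zeros and signs as $v_\eps$, so its support is
$[-1,1]$. By Proposition \ref{prop:sufficient}, it solves \eqref{eqt:profile}
with $c_l=c_\om=-u(1)\neq0$ and has the stated regularity.

Finally, two profiles with support $[-1,1]$ that are related by
\eqref{eqt:scaling} must be proportional. They then have the same zeros and the
same quotient $\mtx{M}(\om)/\om$. For $\om_\eps$, the zeros determine $n$, and
the ratio $\mu_2/\mu_1=(1+\eps)/(1-\eps)$ determines $\eps$. In the basic class
the quotient is constant. All the solutions we have constructed are therefore
distinct under rescaling, and for each $n\geq2$ there are uncountably many
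$\om_\eps$.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\subsection{Further properties}
We end with two complements, which are not needed for Theorem \ref{thm:main}.
First, the sign changes are not special to our construction. This is
\cite[Corollary 4.6]{HTW}, and it also follows from Lemma \ref{lem:squares}.

\begin{corollary}
Let $\om\in\V\setminus\{0\}$ satisfy \eqref{eqt:piecewise}. If
$\mu_i\neq\mu_{i+1}$, then $\om$ changes sign at $x_i$.
\end{corollary}

\begin{proof}
Write $v=\mtx{M}(\om)=\mu\om$, with $\mu$ a positive step function. By
\eqref{eqt:piecewise}, $\om$ vanishes wherever $\mu$ jumps, in particular at
$r=x_i$. Thus $\om$ and $h=\sqrt\mu\,\om$ are Lipschitz, and $\om v'=hh'$
almost everywhere. If $v'(r)=0$, then $v'+\mtx{H}(\om)-\mtx{H}(\om)(r)=0$ on
$[-1,1]$. Testing against $\om/(x-r)$ gives
\[
\frac12\int\frac{h^2}{(x-r)^2}\dd x
+\frac1{2\pi}\Big(\int\frac{\om}{x-r}\dd x\Big)^2=0,
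\]
which is impossible. So $v$ changes sign at $r$, and hence so does $\om$.
\end{proof}

Second, the $\mu_i$ need not alternate between two values; compare
\cite[Theorem 4.2]{HTW}. Let $0=z_0<\dots<z_n=1$ be the zeros of $f_n$ in
$[0,1]$, and let $d_1,\dots,d_n\in[-1,1]$ be arbitrary. Choose Lipschitz
functions $a,b:[0,1]\to[-1,1]$ such that, near $[z_{i-1},z_i]$, we have $a=d_i$
if $i$ is odd and $b=d_i$ if $i$ is even. Redefine $\mtx{R}(v)$ as the odd
extension of $a\max\{v,0\}+b\min\{v,0\}$. Then $\|\mtx{R}(v)\|\leq C\|v\|$ and
\eqref{eqt:Lip} still holds, so Lemma \ref{lem:fixed} and the convergence
$v_\eps\to f_n$ are unchanged. Since the zeros of $v_\eps$ tend to the $z_i$,
for small $\eps$ we obtain a solution of \eqref{eqt:piecewise} with
$\mu_i=\lam_\eps/(1+\eps d_i)$.

\end{document}
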